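\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{{\cal M}}
\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{1in}
{\Large \bf Integrability and chaos of the $N$-body problem\\[2mm]
in ($2+1$)-$AdS$ gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5in
\begin{abstract}
We construct the polydromic mapping, and hence the exact metric, for a central
particle and $N-1$ sufficiently light particles in $(2+1)$ gravity with negative
cosmological constant. Their motion obeys an explicit system of ordinary
differential equations. If the orbits are nested, it exists for all time and is
integrable, with $2(N-1)$ conserved invariant masses. Crossing orbits can destroy
integrability. For three bodies, and all but an explicit countable set of central
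masses, we find an open set of eternal, causally regular solutions on which the
left and right total masses are the only independent analytic, rotation invariant
constants of motion. For almost all such masses this set contains Smale
horseshoes, and the same chaotic motions occur for every $N\geq3$.
\end{abstract}
\end{titlepage}

\section{Introduction}

This article concerns the long-time motion of point particles coupled to $AdS$
gravity in $(2+1)$ dimensions. Each particle is a conical singularity \cite{DJ}.
The cosmological constant keeps the particles together, so that they pass each
other again and again. Valtancoli \cite{V1} proposed to describe them by a
polydromic, i.e.\ many-valued, mapping of space-time into the quadric
\begin{equation}
\langle X,X\rangle=|X^t|^2-|X^z|^2=1,\qquad ds^2=\langle dX,dX\rangle ,
\label{quadric}
\end{equation}
on which they move along geodesics (we set the $AdS$ radius to one). He wrote the
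mapping for one body, and showed that a pair of bodies is characterized by two
invariant masses $\M_L$, $\M_R$. The mapping for several moving bodies was left
open.

The two-body problem has since been treated perturbatively \cite{V2}, exactly for
massless particles \cite{HM}, and algebraically for arbitrary masses and spins
\cite{Gu}. For more bodies one knows collisions at a single point \cite{Li},
stationary configurations \cite{HPR}, and descriptions of the phase space by left
and right hyperbolic surfaces \cite{BBS,BFK}. Without cosmological constant the
three-body problem has been solved at small velocities \cite{CM}. We know of no
result which decides whether the $AdS$ problem is integrable for $N\geq3$.

Conservation of the monodromies does not decide it. A monodromy belongs to a loop,
and loops are wound up as the particles braid around each other \cite{Ca}. It is
therefore a many-valued function of the state. Integrability requires
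single-valued constants of motion.

We consider spinless particles with deficit angles $\theta_i=2\pi\mu_i$, where
\begin{equation}
0<\mu_0<1,\qquad \theta_i=\eps m_i\quad(i=1,\dots,N-1),
\end{equation}
and the $m_i>0$ are fixed. The following statements concern exact solutions and
hold for all sufficiently small $\eps>0$.
\begin{itemize}
\item[(A)] On the admissible states (\ref{adm}), the ordinary differential
equations (\ref{eom}) generate an $N$-body space-time, with mapping
(\ref{map}) and metric (\ref{metric}). It has a global time function and a smooth
time-like conformal boundary.
\item[(B)] If the initial orbits occupy disjoint annuli around the central
particle, the solution exists for all time and has $2(N-1)$ independent
invariant masses in involution.
\item[(C)] Let $N=3$, and let $\mu_0$ differ from $3/4$ and from all $1/k$ and
$k/(2k-1)$ with integer $k\geq2$. There is a solution, periodic up to a rotation,
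such that all nearby solutions exist for all time without collisions. Near it,
every analytic, rotation invariant constant of motion is a function of the total
masses $\M_L,\M_R$ alone. The problem is not analytically Liouville integrable.
\item[(D)] For almost all the masses in (C), these solutions include Smale
horseshoes. The same motions occur as an exact subsystem for every $N>3$.
\end{itemize}
The bound on $\eps$ is locally uniform in $\mu_0$ and $m_i$. The masses in (C)
thus fill an open set, in which all three can be arbitrarily small.

Several ingredients come from earlier work. Our mapping is an explicit instance
of the Ehresmann--Thurston deformation of geometric structures, with the usual
cuts spread over wedges. Braids act on three-body monodromies by polynomial maps
of a cubic surface, whose complex dynamics is known to be chaotic
\cite{IU,CL,Can}. This does not tell us which braids gravitating particles
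perform, or what happens in the real region that they occupy. KAM theory was
applied to such maps, for the punctured torus, in \cite{Br,FGLM}. Chaos due to
the modular group of the torus universe is discussed in \cite{BB}, and the effect
of chaos on Dirac observables in \cite{DHKN}.

\section{Polydromic mappings for moving sources}

We first recall the description of one geodesic (see for example \cite{DMS}). A
point of (\ref{quadric}) is a matrix
$X=\bigl(\begin{smallmatrix}X^t&X^z\\ \bar X^z&\bar X^t\end{smallmatrix}\bigr)$
of $SU(1,1)$, and so acts on the Poincar\'e disc, whose distance we call $d$. A
time-like geodesic consists of the $X$ that send a given point $y$ of the disc to
a given point $x$. In particular two geodesics can meet only if
$d(x_1,x_2)=d(y_1,y_2)$.

Let $E_x(\theta)\in SU(1,1)$ be the rotation by $\theta$ around $x$. Then
\begin{equation}
\tr E_x(\theta)E_{x'}(\theta')=2\cos\tfrac{\theta}{2}\cos\tfrac{\theta'}{2}
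-2\sin\tfrac{\theta}{2}\sin\tfrac{\theta'}{2}\,\cosh d(x,x').
\label{trace}
\end{equation}
The $SO(2,2)$ rotation around the geodesic is
$e^{\theta J}X=E_x(\theta)XE_y(\theta)^{-1}$. Its generator $J$ has rank two, and
its kernel is the plane of the geodesic. We label the geodesic by $J$, by
$(x,y)$, or by
\begin{equation}
\xi=e^{i\arg x}\sinh r,\qquad \zeta=e^{i\arg y}\sinh s,\qquad
r=d(0,x),\quad s=d(0,y).
\end{equation}

The simplest polydromic mapping is that of the central particle alone:
\begin{equation}
X=\frac{Y}{\sqrt{1-\rho^2}},\qquad Y=(e^{it},\rho e^{i\phi}),\qquad
\phi\sim\phi+2\pi\alpha,\quad\alpha=1-\mu_0 .
\end{equation}
We let $\phi$ run over the real line. A shift by $2\pi\alpha$ is always
accompanied by the same rotation of all vectors and generators. A test particle
at $p=(\rho,\phi)$ satisfies $JY(t,p)=0$, that is
\begin{equation}
\rho e^{i\phi}=\frac{\xi e^{-it}-\zeta e^{it}}{\cosh r+\cosh s},\qquad
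\tanh\frac{|r-s|}{2}\leq\rho\leq\tanh\frac{r+s}{2}.
\label{orbit}
\end{equation}

To give particle $i$ a mass, fix $0<\eta<\pi\alpha/2$ and a smooth non-decreasing
function $f$, equal to $0$ below $-1/2$ and to $1$ above $1/2$. On the outward
wedge $W_i=\{|\phi-\phi_i|\leq\eta(\rho-\rho_i)\}$ put
\begin{equation}
\chi_i=f\left(\frac{\phi-\phi_i(t)}{\eta\,(\rho-\rho_i(t))}\right).
\end{equation}
Extended by zero, $d\chi_i$ is smooth and closed away from the world line, with
integral $1$ counterclockwise around it. For two bodies the mapping is
$X=e^{-\theta_1\chi_1J_1}Y/\sqrt{1-\rho^2}$ with constant $J_1$. For more bodies
we must allow the wedges to overlap.

A state is a collection of $p_i,J_i$ with $J_iY(t,p_i)=0$. At given $t$ it has
$4(N-1)$ parameters. We call it admissible if
\begin{equation}
\begin{gathered}
\rho_i>\eta,\qquad r_i,s_i<1/\eta,\\
\rho_i\neq\rho_j\quad\text{whenever } i\neq j\text{ and }
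|\phi_i-\phi_j|\leq2\eta \pmod{2\pi\alpha}.
\end{gathered}
\label{adm}
\end{equation}
Particles with overlapping wedges are then strictly ordered in radius. Working
outwards, we define the connection
\begin{equation}
A=\sum_iA_i,\qquad A_i=-\theta_i\,U_i^{-1}J_iU_i\,d\chi_i,\qquad
A^{(i)}=\sum_{\rho_j<\rho_i}A_j .
\label{conn}
\end{equation}
Here $U_i(p)$, for $p\in W_i$, solves $dU_i=U_iA^{(i)}$ with $U_i(p_i)=1$, at fixed
$t$, along the straight segment from $p_i$ to $p$ in the $(\rho,\phi)$ plane. The
form $A^{(i)}$ is smooth on $W_i$, because $W_i$ contains no inner particle. Two
particles exchange their radial order only when their wedges are disjoint, so
this causes no discontinuity. The equations of motion are
\begin{equation}
\dot J_i=\bigl[J_i,\,A^{(i)}(\partial_t+\dot p_i)\bigr],\qquad J_iY(t,p_i)=0,
\label{eom}
\end{equation}
with $A^{(i)}$ evaluated at $p_i$.

We first check that these equations determine the motion. In this section
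constants may depend on $N,\mu_0,m_i,\eta,f$, but not on the distances between
the particles. Writing $\nabla$ for the spatial gradient, we have
\begin{equation}
U_i=1+O(\eps),\qquad |J_iU_iY|\leq C|p-p_i|,\qquad
\theta_i\,|J_iU_iY|\,|\nabla\chi_i|=O(\eps).
\label{bounds}
\end{equation}
Indeed, assume this for the particles inside $i$. Each $\chi_j$ is monotone along
a straight segment, so its total variation there is at most $1$. This gives the
first bound. The derivative of $U_iY$ along the segment is $U_i(dY+A^{(i)}Y)$,
which is bounded by the induction hypothesis, and $J_iU_iY$ vanishes at $p_i$.
This gives the second bound. The third follows from
$|\nabla\chi_i|\leq C/|p-p_i|$.

Differentiating the constraint in (\ref{eom}) we obtain
\begin{equation}
J_i\bigl(\partial_tY+\dot p_i\cdot\nabla Y+A^{(i)}(\partial_t+\dot p_i)\,Y\bigr)=0 .
\end{equation}
Since $d\chi_j(\partial_t+\dot p_i)=(\dot p_i-\dot p_j)\cdot\nabla\chi_j$, this is
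a linear system for the velocities. By (\ref{bounds}) its coefficients differ by
$O(\eps)$ from the free ones. The free system is uniformly invertible, because
$\ker J_i$ is a positive plane and $\nabla Y$ spans a negative one. Hence
(\ref{eom}) is a smooth differential equation on admissible states, and
\begin{equation}
\dot p_i=\dot p_i^{\,\rm free}+O(\eps),\qquad AY=O(\eps).
\label{small}
\end{equation}

Next we show that $A$ is flat along a solution, again working outwards, in a short
time interval. If $A^{(i)}$ is flat, then $A^{(i)}=G^{-1}dG$ on the region swept
out by $W_i$, and $U_i=G(p_i)^{-1}G$. Equation (\ref{eom}) says that
$K_i=G(p_i)J_iG(p_i)^{-1}$ is constant. Therefore $U_i^{-1}J_iU_i=G^{-1}K_iG$, and
adding $A_i$ amounts to replacing $G$ by $e^{-\theta_i\chi_iK_i}G$. This completes
the induction and gives the $N$-body mapping
\begin{equation}
X=\frac{GY}{\sqrt{1-\rho^2}},\qquad G^{-1}dG=A .
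\label{map}
\end{equation}
Locally $G$ is a product of factors $e^{-\theta_i\chi_iK_i}$, with the outer
particles on the left. The induced metric is single-valued:
\begin{equation}
ds^2=\frac{1}{1-\rho^2}\left[dt^2-\frac{d\rho^2}{1-\rho^2}-\rho^2d\phi^2
+2\langle dY,AY\rangle+\langle AY,AY\rangle\right].
\label{metric}
\end{equation}

With $\rho=\sin\sigma$, the bracket is
$dt^2-d\sigma^2-\sin^2\sigma\,d\phi^2+O(\eps)$. The correction vanishes for
$\rho<\eta$ and is smooth at $\sigma=\pi/2$. Thus the metric is Lorentzian, $t$ is
a time function, and the conformal boundary is smooth and time-like. Being a
non-degenerate pull-back of (\ref{quadric}), the metric solves Einstein's
equations away from the world lines.

It remains to identify the sources. Near the $i$-th world line
$X=e^{-\theta_i\chi_iK_i}\tilde X$, where $\tilde X$ is the mapping built from
$A^{(i)}$. This is a smooth local diffeomorphism, which sends the world line to
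the geodesic in $\ker K_i$. Use it to pull back cylindrical coordinates around
that geodesic, with angle $\vartheta$. The remaining factor only replaces
$\vartheta$ by $\vartheta-\theta_i\chi_i$. Since $\partial_\vartheta$ has length
$O(|p-p_i|)$, we have $\theta_i\partial_\vartheta\chi_i=O(\eps)$. The new angle is
therefore monotone, with period $2\pi-\theta_i$, and the metric is exactly that of
a spinless particle of mass $\mu_i$. This proves (A).

\section{$N$-body problem with nested orbits}

Consider a circle $\rho={\rm const}$ which no particle crosses. By flatness, the
conjugacy class of its monodromy is conserved. By (\ref{conn}) and (\ref{bounds})
this monodromy is $(1-\sum\theta_iJ_i+O(\eps^2))\,e^{-\theta_0J_0}$, where the sum
runs over the enclosed light particles and $J_0$ is the generator with $x=y=0$.
We write its left and right traces as $2\cos\pi\M_L$ and $2\cos\pi\M_R$. Then
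(\ref{trace}) gives
\begin{equation}
\begin{aligned}
\M_L&=\mu_0+\textstyle\sum\mu_i\cosh r_i+O(\eps^2),\\
\M_R&=\mu_0+\textstyle\sum\mu_i\cosh s_i+O(\eps^2).
\end{aligned}
\label{masses}
\end{equation}
The left-hand sides are exactly conserved. The errors are uniform on admissible
states, so they do not grow with time.

Suppose that initially $r_i\neq s_i$ and that the closed annuli (\ref{orbit}) are
disjoint. Draw a circle just outside each annulus, and take $\eta$ small. As long
as the state is admissible and no circle is crossed, we have $N-1$ conserved
pairs of masses. Subtracting (\ref{masses}) for consecutive circles shows that
every $\cosh r_i$ and $\cosh s_i$ stays within $O(\eps)$ of its initial value. For
small $\eps$ the particles then keep a fixed distance from the circles, and the
state stays away from the boundary of (\ref{adm}). By continuity this holds for
all time.

We have found $2(N-1)$ constants of motion on a phase space of dimension
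$4(N-1)$. When the wedges are disjoint, they are analytic in $\eps$ and in the
$J_i$, so (\ref{masses}) may be differentiated. It shows that they are
independent at generic points. They are in involution, because traces along
disjoint loops commute in the Chern--Simons Poisson bracket \cite{Go}. This proves
(B). For $N=2$ the two constants are the masses of \cite{V1}.

\section{Three-body problem with crossing orbits}

Now let two light particles run in opposite senses on almost the same circle. Fix
$r_*>0$ and work near
\begin{equation}
r_1=s_2=r_*,\qquad r_2=s_1=0 .
\label{ref}
\end{equation}
By (\ref{orbit}) and (\ref{small}), $\phi_2-\phi_1$ increases at a rate close to
$2$. The particles are in conjunction whenever it is a multiple of $2\pi\alpha$.

We record the state midway between conjunctions, where the wedges are disjoint,
and choose the representatives with $\phi_2-\phi_1=-\pi\alpha$. Rotations and time
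translations together rotate the left and right discs independently. Modulo
these symmetries, a recorded state is a pair of triangles $(0,x_1,x_2)$ and
$(0,y_1,y_2)$, each up to rotation around $0$. A rotation invariant constant of
motion, without explicit time dependence, is a function of the two triangles. We
call it analytic if this function is real analytic. By the Appendix this means
analytic in the traces of the monodromies, so the notion does not depend on $f$
or $\eta$.

Put $g_i=E_{x_i}(\theta_i)$, with $x_0=0$. During a conjunction the inner particle
is free, while the generator $K$ of the outer one is constant. If particle $2$ is
outside, $\chi_1$ goes from $0$ to $1$ along its path, and $x_2$ becomes $g_1x_2$.
If particle $1$ is outside, $\chi_2$ goes from $1$ to $0$, and $x_1$ becomes
$g_2^{-1}x_1$. We then restore our choice of representatives, by shifting $\phi_2$
by $-2\pi\alpha$ or, equivalently, $\phi_1$ by $2\pi\alpha$. The two exact outcomes
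are
\begin{equation}
T_+:\ x_2\to g_0g_1x_2,\qquad\qquad T_-:\ x_1\to(g_2g_0)^{-1}x_1 .
\label{T}
\end{equation}
The same formulas act on the right triangle. Both maps conserve
$\tr g_0g_1g_2=2\cos\pi\M_L$.

The outcome is decided by the sign of
\begin{equation}
D=d(y_1,y_2)-d(x_1,x_2).
\end{equation}
Precisely, suppose that for given $c,C>0$
\begin{equation}
r_2,\ s_1,\ |r_1-r_*|,\ |s_2-r_*|\leq C\eps,\qquad |D|\geq c\eps .
\label{hyp}
\end{equation}
We claim that, if first $\eta$ and then $\eps$ are small, the state stays
admissible and undergoes $T_{{\rm sign}\,D}$.

Let $\delta$ be the value of $\rho_2-\rho_1$ at conjunction for the free motion.
It is a smooth function of the triangles, and $\delta=0$ implies $D=0$. For
circular orbits $\delta=\tanh(s_2/2)-\tanh(r_1/2)$ and $D=s_2-r_1$. Hence
$D/\delta$ is smooth and positive near (\ref{ref}). Outside the wedges the true
motion is free, with radial velocities at most $C'\eps$, where $C'$ does not depend
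on $\eta$. Crossing the wedge requires $|\phi_2-\phi_1|\leq\eta|\rho_2-\rho_1|$, so
it takes a time $O(\eps)$, and by (\ref{small}) it changes the radii by
$O(\eps^2)$. While $|\phi_2-\phi_1|\leq2\eta$ we therefore have
\begin{equation}
|\rho_2-\rho_1-\delta|\leq C''\eta\eps+O(\eps^2)<|\delta|/2,
\end{equation}
with $C''$ also independent of $\eta$. This proves the claim.

We now look for a motion which repeats one pattern of conjunctions for ever.
Writing $\{\cdot\}$ for the fractional part, choose an integer $q$ such that
\begin{equation}
q\geq3,\qquad 0<\{q\mu_0\}<\tfrac14,\qquad
\{j\mu_0\}>\{q\mu_0\}\quad(0<j<q).
\label{q}
\end{equation}
For irrational $\mu_0$, any sufficiently late record minimum of $\{j\mu_0\}$ will
do. For $\mu_0=P/Q$ in lowest terms, take $0<q<Q$ with $qP\equiv1\pmod Q$. This
works unless $Q\leq4$, $P=1$ or $Q=2P-1$, which are the cases excluded in (C). Our
pattern is
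\begin{equation}
B=T_-^{\,q-1}\,T_+=T_-^{\,q}\,(T_-^{-1}T_+).
\label{B}
\end{equation}

To compute $B$, note that $g_2g_0$ is a rotation around a point at distance
$O(\eps)$ from the origin. By (\ref{trace}) its angle is
$\Theta=\theta_0+\theta_2\cosh r_2+O(\eps^2)$. For the rest of the three-body
calculation we measure $r_i,\xi_i$ from that point, and likewise $s_i,\zeta_i$.
This is an analytic change of variables, $O(\eps)$ from the identity, after which
$T_-$ is exactly $\xi_1\to e^{-i\Theta}\xi_1$. The map $T_-^{-1}T_+$ is
$x_2\to g_1x_2$ followed by $x_1\to g_2x_1$. Up to $O(\eps^2)$, its increments are
\begin{equation}
\Delta\xi_2=i\theta_1(\xi_2\cosh r_1-\xi_1\cosh r_2),\qquad
\Delta\xi_1=i\theta_2(\xi_1\cosh r_2-\xi_2\cosh r_1).
\end{equation}

At fixed $\M_L,\M_R$ we describe the two triangles by the complex numbers
$w=\xi_2\bar\xi_1/|\xi_1|$ and $v=\zeta_1\bar\zeta_2/|\zeta_2|$. Then $B$ reads
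\begin{equation}
\begin{aligned}
w\to e^{iq\theta_0}\bigl[\,&w+i\bigl(\theta_1\cosh r_1+(q-1)\theta_2\cosh r_2\bigr)w\\
&-i\theta_1\sinh r_1\cosh r_2+i\theta_2\coth r_1\;w\,{\rm Re}\,w\,\bigr]+O(\eps^2),\\
v\to e^{-iq\theta_0}\bigl[\,&v-i\bigl(\theta_1\cosh s_1+(q-1)\theta_2\cosh s_2\bigr)v\\
&-i\theta_2\sinh s_2\cosh s_1+i\theta_1\coth s_2\;v\,{\rm Re}\,v\,\bigr]+O(\eps^2).
\end{aligned}
\label{wv}
\end{equation}
Here $\sinh r_2=|w|$ and $\sinh s_1=|v|$, while $r_1,s_2$ are determined by
(\ref{masses}). The remainders are real analytic in a neighbourhood of $0$ which
does not depend on $\eps$.

Since $e^{iq\theta_0}\neq1$, the implicit function theorem gives each map a fixed
point of size $O(\eps)$. After the first $j$ of the $q$ steps, $1\leq j\leq q$,
this point is at
\begin{equation}
w_j=\frac{\theta_1\sinh r_1\;e^{i(j-q/2)\theta_0}}{2\sin(q\theta_0/2)},\qquad
v_j=-\frac{\theta_2\sinh s_2\;e^{-i(j-q/2)\theta_0}}{2\sin(q\theta_0/2)},
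\end{equation}
up to $O(\eps^2)$. The values of $r_1,s_2$ are exactly the same for all $j$,
because $T_-$ preserves them. They can be prescribed freely near $r_*$ through
$\M_L,\M_R$. Now $d(x_1,x_2)=r_1-{\rm Re}\,w+O(|w|^2)$, and similarly on the right.
With $h=\theta_1\sinh r_1+\theta_2\sinh s_2$, the successive values of $D$ satisfy
\begin{align}
D_j&=s_2-r_1+h\,\frac{\cos\bigl((j-q/2)\theta_0\bigr)}{2\sin(q\theta_0/2)}+O(\eps^2),\\
D_q-D_j&=h\,\frac{\sin\bigl(\pi\{j\mu_0\}\bigr)\,
\sin\bigl(\pi\{j\mu_0\}-\pi\{q\mu_0\}\bigr)}{\sin\bigl(\pi\{q\mu_0\}\bigr)}+O(\eps^2).
\end{align}
By (\ref{q}) there is $c>0$ such that $D_q-D_j\geq4c\eps$ for $0<j<q$. Take
$r_1=r_*$, and choose $s_2=r_*+O(\eps)$ so that $D_q=2c\eps$. Then
\begin{equation}
D_0=D_q=2c\eps,\qquad D_j\leq-2c\eps\quad(0<j<q).
\end{equation}
Thus (\ref{hyp}) holds at every step, with the signs required by (\ref{B}). We have
found an exact solution, periodic up to a rotation. On a neighbourhood ${\cal U}$
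of its recorded state, $q$ conjunctions act exactly as $B\times B$ on the two
triangles.

Let us examine its stability. The map $B$ preserves an area form (see the
Appendix). By (\ref{q}) and (\ref{wv}) the fixed points are elliptic, and their
eigenvalues are not roots of unity of order at most four. So $B$ has a normal form
$w\to e^{i(\omega+\tau|w|^2)}w+O(|w|^4)$. All non-linear coefficients in (\ref{wv})
are $O(\eps)$. Shifting the origin, diagonalizing and removing the quadratic terms
therefore affect $\tau$ only at order $\eps^2$, and we can read it from the cubic
terms. The second line of each bracket is even and contributes none. In the first
lines we eliminate $r_1$ and $s_2$ with (\ref{masses}), and find
\begin{equation}
\tau_L=\tfrac12(q-2)\,\theta_2+O(\eps^2),\qquad
\tau_R=\tfrac12(q-2)\,\theta_1+O(\eps^2).
\end{equation}

Both are non-zero, so the KAM theorem applies \cite{Mo}. Every neighbourhood of
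each fixed point contains uncountably many invariant circles surrounding it, on
which $B$ is conjugate to rotations with distinct irrational rotation numbers.
Such circles persist under small changes of $\M_L,\M_R$. They bound invariant
discs, whose products we may take inside ${\cal U}$. All states close to the
periodic one therefore repeat the pattern (\ref{B}) for ever, in both directions
of time. By (A) they define eternal space-times without collisions or closed
time-like curves.

Now let $\Phi(w,v)$ be an analytic constant of motion, restricted to fixed
$\M_L,\M_R$. For each left KAM circle, all but countably many right circles give a
product torus with dense orbits, on which $\Phi$ is constant. So the analytic
function $\Phi(Bw,v)-\Phi(w,v)$ vanishes for $w$ on any left circle and $v$ on
uncountably many right circles. It then vanishes identically, and
$\Phi(\cdot,v)$ is invariant under $B$ alone.

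Suppose that $\Phi(\cdot,v)$ is not constant. If its differential vanishes at one
point of a KAM circle, it vanishes on the whole circle. By analyticity this
happens for at most countably many circles. Hence some KAM circle is a regular
level curve and is a limit of other KAM circles. The nearby level curves are
invariant circles too. On each of them $B$ is a rigid rotation, since it commutes
with the Hamiltonian flow of $\Phi(\cdot,v)$. The rotation number is continuous
and not constant, so it is rational on one curve. That curve consists of fixed
points of some $B^n$. But the Appendix shows that $B^n$ has only finitely many
fixed points. Therefore $\Phi$ does not depend on $w$, nor, in the same way, on
$v$. It is a function of $\M_L,\M_R$ alone.

Dropping rotation invariance does not restore integrability. The Fourier
components of constants of motion with respect to the overall angle are again
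conserved. If $\Phi_k,\Psi_l$ are components of charges $k,l>0$, then $|\Phi_k|^2$
and $\Phi_k^{\,l}\bar\Psi_l^{\,k}$ are rotation invariant, hence functions of the
two masses. At most one independent phase can thus be added. This makes three
constants, whereas Liouville integrability in eight dimensions needs four. The
proof of (C) is complete.

For (D) we use two further facts from the Appendix. First, for almost all
$(\mu_0,\mu_1,\mu_2)$ and all but countably many $\M_L$, no periodic point of $B$
has a root of unity as a multiplier. Second, the unstable curve of a hyperbolic
periodic point never shares an arc with a stable curve. Fix such parameters and
an annulus between two small left KAM circles. On it $B$ is an area preserving
twist map.

Suppose that its topological entropy were zero. By Angenent's theorem \cite{An},
such a map has a non-contractible invariant circle for every rotation number
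between those of the two boundaries. Take one with rational rotation number. It
is a Lipschitz graph, by Birkhoff's theorem, and consists of finitely many periodic
points joined by arcs. These points cannot be elliptic, because the limiting
directions of a Lipschitz graph are not invariant under an irrational rotation.
So they are hyperbolic, and each arc lies in both an unstable and a stable curve.
This is impossible.

The entropy is therefore positive. By Katok's theorem \cite{Ka}, a smooth surface
diffeomorphism of positive entropy has a horseshoe. We place the left triangle on
this horseshoe and the right one at its fixed point, and obtain chaotic
three-body solutions.

Finally let $N>3$, and put the other particles on disjoint annuli outside the
orbits of $1$ and $2$. They do not appear in $A^{(1)}$ or $A^{(2)}$, so the motion
of $1$ and $2$ is exactly unchanged. The argument of Section 3, applied to a circle
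enclosing $1$ and $2$ and to the circles beyond it, confines the other particles
for all time. This proves (D).

In all these solutions the sources move on geodesics of the quadric, as proposed
in \cite{V1}. The chaos comes from the repeated braiding of their cuts. We have
not treated several heavy sources, black holes, or the exceptional values of
$\mu_0$. We also do not know whether the chaotic motions fill a set of positive
measure.

\appendix
\section{Appendix}

Here we prove the algebraic properties of $B$ used in Section 4. Let $(i,j,k)$
denote a permutation of $(0,1,2)$, and put
\[
a_i=\tr g_i,\quad a_3=\tr g_0g_1g_2,\quad u_i=\tr g_jg_k,\quad b_i=a_ia_3+a_ja_k .
\]
These traces satisfy Fricke's relation (see \cite{CL})
\begin{equation}
F=u_0u_1u_2+\sum_{i=0}^2(u_i^2-b_iu_i)+\sum_{l=0}^3a_l^2+a_0a_1a_2a_3-4=0 .
\label{fricke}
\end{equation}
The involution $\sigma_i$ exchanges the two roots $u_i,u_i'$ at fixed $u_j,u_k$:
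\begin{equation}
u_i+u_i'=b_i-u_ju_k,\qquad
u_iu_i'=u_j^2+u_k^2-b_ju_j-b_ku_k+{\rm const}.
\label{vieta}
\end{equation}
The first formula defines $\sigma_i$ on all of ${\mathbb C}^3$. It preserves $F$
and has Jacobian $-1$. Unimodular $2\times2$ matrices satisfy
\[
\tr Q^{-1}PQR+\tr PR+\tr PQ\,\tr QR=\tr P\,\tr R+\tr Q\,\tr PQR .
\]
Apply this to $(g_0,g_1,g_2)$ before $T_+$, to $(g_1,g_2,g_0)$ before $T_-$, and to
$(g_2,g_0,g_1)$ after either map. The result is
\begin{equation}
T_+=\sigma_0\sigma_1,\qquad T_-=\sigma_0\sigma_2,\qquad
B=(\sigma_0\sigma_2)^{q-1}\sigma_0\sigma_1 .
\end{equation}

By (\ref{trace}), each $u_i$ is a non-constant affine function of the hyperbolic
cosine of one side of the triangle. Expanding the triple product, $a_3$ is an
affine function of the $u_i$ plus a non-zero multiple of ${\rm Im}\,\bar\xi_1\xi_2$,
with $\xi_i$ measured from the origin. So $(u_0,u_1,u_2,a_3)$ are analytically
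equivalent to $(|\xi_1|^2,|\xi_2|^2,\bar\xi_1\xi_2)$. Moreover $F$ is a constant
multiple of $|\xi_1|^2|\xi_2|^2-|\bar\xi_1\xi_2|^2$, since both are quadratic in
$a_3$ with constant leading coefficient and the same roots. This hypersurface is
smooth away from $\xi_1=\xi_2=0$, and $d\M_L\neq0$ near (\ref{ref}). There the
triangles of given $\M_L$ form a smooth open piece of the real cubic surface
(\ref{fricke}), and the same holds on the right. The area form
$du_0\wedge du_1/\partial_{u_2}F$ is reversed by each $\sigma_i$, hence preserved
by $B$.

\medskip
{\em The complex fixed points of $B^n$ on the surface are bounded, uniformly for
bounded $a\in{\mathbb C}^4$.} Since they form an algebraic set, they are then
finite in number (compare \cite{IU,CL}).

A fixed point gives a closed chain of points related by involutions. Consecutive
involutions are different, and all three occur. Suppose that along a sequence of
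such chains the largest modulus $L$ of a coordinate tends to infinity. Pass to a
subsequence on which every coordinate divided by $L$ converges, and call a
coordinate large if its limit is not zero. By (\ref{vieta}), $\sigma_i$ cannot occur
when $u_j$ and $u_k$ are both large. If exactly one of them is large, then $u_i$
and $u_i'$ are both large.

Take a point with a large coordinate, say $u_0$. One of the two adjacent
involutions is not $\sigma_0$, say $\sigma_1$. Then $u_1$ is large and $u_2$ is not.
At such a point $\sigma_2$ cannot occur, while $\sigma_0$ and $\sigma_1$ lead to
points of the same kind. So $\sigma_2$ never occurs, a contradiction.

\medskip
{\em For generic parameters no multiplier is a root of unity.} At a smooth fixed
point of $B^n$, the $3\times3$ Jacobian matrix has the eigenvalue $1$ and the two
multipliers, whose product is $1$. It therefore suffices to show, for every $n$,
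that generically its trace is not $3$.

At $a=0$ we use the standard parameterization \cite{Can}
\[
u_2=-\lambda-\lambda^{-1},\qquad u_0=-\nu-\nu^{-1},\qquad
u_1=-\lambda\nu-(\lambda\nu)^{-1}.
\]
The maps $\sigma_0,\sigma_1,\sigma_2$ send $(\lambda,\nu)$ to
$(\lambda^{-1},\lambda^2\nu)$, $(\lambda,\nu^{-1})$, $(\lambda\nu^2,\nu^{-1})$. Hence
$B$ acts on the logarithms, up to sign, by
\begin{equation}
\begin{pmatrix}2q-1&2-2q\\-2q&2q-1\end{pmatrix},
\end{equation}
which has eigenvalues $\kappa^{\pm1}$ with $\kappa>1$. At a smooth fixed point the
trace is thus $1\pm(\kappa^n+\kappa^{-n})$. At the four singular points
$\lambda^2=\nu^2=1$, the increments of the $u_i$ begin with three independent
quadratic forms in those of the logarithms. The Jacobian is then the symmetric
square of the linear action, with trace $1+\kappa^{2n}+\kappa^{-2n}$. In no case is
the trace $3$.

By the uniform bound, the same holds for all $a$ near $0$. The set of $a$ for which
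some fixed point has trace $3$ is the projection of an algebraic set, hence
constructible. It misses a ball, so it lies in the zero set of a non-zero
polynomial. Taking all $n$, we obtain the claim for almost all real
$(a_0,a_1,a_2)$ and all but countably many $a_3$.

\medskip
{\em Stable and unstable curves share no arc.} We adapt Ushiki's argument for
entire maps of the plane \cite{Us}. Let $P,P'$ be hyperbolic fixed points of $B^n$,
possibly equal. Linearizing along the local invariant curves and iterating, we
represent the complex curves $W^u(P)$ and $W^s(P')$ by injective holomorphic
immersions of ${\mathbb C}$, which send $0$ to $P$ and to $P'$.

If the curves share an arc, their germs coincide somewhere. Glue the two copies of
${\mathbb C}$ wherever the germs coincide. By the identity theorem this relation is
closed, so the result is a connected Riemann surface. It contains the first copy
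properly. Indeed, if the origin of the second were glued, we would have $P'=P$,
and there the two curves are transverse. By uniformization, the only connected
Riemann surface which properly contains ${\mathbb C}$ is the sphere. We would then
have a non-constant holomorphic map from the sphere to ${\mathbb C}^3$, which is
impossible.

\end{document}
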